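# A short proof of Polymerakis's theorems on the Steklov spectrum of covering spaces and total spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polymerakis constructed a Dirichlet-to-Neumann map on non-compact manifolds and showed that its spectrum detects amenability, both for coverings and for principal bundles over a compact manifold. We reprove his theorems at full strength, treating coverings and bundles by one argument. The proof needs no global elliptic estimates and no earlier theorem relating amenability to the spectrum of a manifold.

## 1. Introduction

Manifolds are connected and Riemannian, with non-empty smooth boundary and outward unit normal $\nu$. Functions are real, and those in $C_c^\infty(M)$ need not vanish on $\partial M$. We put $\Delta=-\operatorname{div}\nabla$ and write $\|\cdot\|$ and $\|\cdot\|_\partial$ for the $L^2$ norms on $M$ and $\partial M$. The bottom of the Dirichlet spectrum is $\lambda_0^D(M)$.

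### Known results

The following theorems are due to Polymerakis [9, Theorems 1.1, 4.1 and 1.3].

**Theorem A.** *Let $M$ have bounded geometry and $\lambda_0^D(M)>0$. Then every $f\in C_c^\infty(\partial M)$ has a unique square-integrable harmonic extension $\mathcal Hf\in C^\infty(M)$, and $\Lambda f:=\partial_\nu\mathcal Hf$ lies in $L^2(\partial M)$.*

The *Steklov spectrum* $\sigma(M)$ is the spectrum of the Friedrichs extension $T$ of $\Lambda$. Its bottom is $\sigma_0(M)$.

**Theorem B.** *For a Riemannian covering $M\to M_0$ with $M_0$ compact, the following are equivalent:*

1. *the covering is amenable, that is, a fibre carries a monodromy-invariant mean;*
2. $\sigma(M_0)\subset\sigma(M)$;
3. $\sigma_0(M)=0$.

For the universal covering, the first condition says that $\pi_1(M_0)$ is amenable. This case is [9, Theorem 1.2].

**Theorem C.** *Let a connected Lie group $G$ act smoothly, freely, properly and isometrically on $M$, with compact quotient $p\colon M\to M_0$. The following are equivalent:*

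1. *$G$ is unimodular and amenable;*
2. $\sigma_L(M_0)\subset\sigma(M)$;
3. $\sigma_0(M)=0$.

Here $L=\Delta+p_*H$, where $H$ is the mean curvature vector of the fibres; equivalently, $\Delta(f\circ p)=(Lf)\circ p$. The set $\sigma_L(M_0)$ consists of the real $\lambda$ for which
$$Lf=0\ \text{ in }M_0,\qquad \partial_\nu f=\lambda f\ \text{ on }\partial M_0$$
has a smooth solution with $f|_{\partial M_0}\not\equiv0$. In [9], $\sigma_L(M_0)$ is introduced as the spectrum of an operator in a weighted $L^2$ space, defined when $G$ is unimodular. The two definitions then agree, because on a compact manifold that spectrum is discrete with smooth eigenfunctions. The set $\sigma(M_0)$ has the same description with $L=\Delta$.

For the Laplacian on manifolds without boundary, the corresponding criteria for the bottom of the spectrum are due to Brooks [4] and to Saloff-Coste and Woess [13].

### What is new

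The only earlier proof of Theorems A–C that I know is the one in [9]. The table compares it with the present proof.

| Step | In [9] | Here |
|---|---|---|
| $\Lambda f\in L^2$ | Global $H^2$ and trace estimates of Große and Nistor | One divergence identity |
| $\lambda_0^D(M)>0$ in B and C | Two spectral comparison theorems | Lemma 3 |
| $\sigma_0=0$ implies amenability | The Neumann version of Brooks's theorem [10] for B; Hoke's theorem, as extended in [11], for C | Lemma 3 |
| Spectral inclusion | Two constructions of cut-offs with second-derivative bounds, using fundamental domains for B and the Cheeger–Buser method for C | One convolution and Green's formula |

Lemma 3 is a local Poincaré inequality integrated over a fibre. Theorems B and C become special cases of Theorem 2, which also covers disconnected groups and non-free actions. The same proof gives a quantitative form of the spectral inclusion, inequality (3), which is not in [9].

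We use textbook local analysis (elliptic regularity, and the Poincaré and trace inequalities on balls and half-balls) and the basic properties of the Friedrichs extension. The only facts quoted about amenability are the classical criteria of Følner and Hulanicki–Reiter, stated in Section 5.

The techniques have precedents. The divergence identity is Rellich's, and its use for Dirichlet-to-Neumann maps goes back to Hörmander; see [5]. The passage between functions on a manifold and on a fibre is in the spirit of Kanai [6] and Sunada [14]. The last step of Section 4 adapts the quadratic-form proof of Shnol's theorem [3], with functions of small energy as cut-offs, as in [1].

## 2. The Dirichlet-to-Neumann map

We need only three properties of $M$.

- **(H1)** $M$ is a complete metric space.
- **(H2)** $\nu$ extends to a smooth vector field $N$ with $|N|+|\nabla N|$ bounded.
- **(H3)** $\lambda_0^D(M)>0$, that is, $\|v\|\le C\|\nabla v\|$ for all $v\in C_c^\infty(M)$ vanishing on $\partial M$.

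By approximation, (H3) extends to compactly supported Lipschitz functions vanishing on $\partial M$.

**Proposition 1.** *Under (H1)–(H3), the conclusion of Theorem A holds, and $\mathcal Hf$ is an $H^1$-limit of extensions of $f$ in $C_c^\infty(M)$. Moreover,*
$$\langle\Lambda f,\varphi\rangle_\partial=\int_M\langle\nabla\mathcal Hf,\nabla\mathcal H\varphi\rangle\qquad\text{for }f,\varphi\in C_c^\infty(\partial M),\tag{1}$$
*so $\Lambda$ is symmetric and non-negative, and*
$$\sigma_0(M)=\inf\{\|\nabla\chi\|^2:\chi\in C_c^\infty(M),\ \|\chi\|_\partial=1\}.\tag{2}$$

*Proof. Existence.* Let $E_f$ be the affine space of extensions of $f$ in $C_c^\infty(M)$, and let $v_k\in E_f$ be a minimising sequence for $\|\nabla v\|$. By the parallelogram law, $\nabla v_k$ is Cauchy in $L^2$. By (H3), so is $v_k$. The limit $w\in H^1(M)$ solves the Dirichlet problem weakly. By local elliptic regularity, it is a harmonic extension of $f$, smooth up to the boundary.

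*Uniqueness.* Fix $o\in M$ and put $\theta_k=\max\{0,1-d(o,\cdot)/k\}$. These functions increase to $1$, satisfy $|\nabla\theta_k|\le1/k$, and have compact support by (H1). Let $h\in C^\infty(M)\cap L^2(M)$ be harmonic and vanish on $\partial M$. Green's formula gives $\int\langle\nabla h,\nabla(\theta_k^2h)\rangle=0$, that is, $\|\nabla(\theta_kh)\|=\|h\nabla\theta_k\|$. By (H3), $\|\theta_kh\|\le C\|h\|/k$. Hence $h=0$.

*The normal derivative.* Put $Y=2\langle N,\nabla w\rangle\nabla w-|\nabla w|^2N$. Since $w$ is harmonic and the Hessian terms cancel,
$$\operatorname{div}Y=2\langle\nabla_{\nabla w}N,\nabla w\rangle-|\nabla w|^2\operatorname{div}N .$$
Thus $|Y|+|\operatorname{div}Y|\le C|\nabla w|^2$ by (H2). On the boundary, $\langle Y,\nu\rangle=(\partial_\nu w)^2-|\nabla^{\partial M}f|^2$. The divergence theorem for $\theta_kY$ gives
$$\int_{\partial M}\theta_k(\partial_\nu w)^2\le\|\nabla^{\partial M}f\|_\partial^2+C\|\nabla w\|^2 .$$
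Letting $k\to\infty$ shows that $\partial_\nu w\in L^2(\partial M)$.

*The two formulas.* For $v\in E_\varphi$, Green's formula gives $\langle\Lambda f,\varphi\rangle_\partial=\int\langle\nabla w,\nabla v\rangle$. Letting $v\to\mathcal H\varphi$ in $H^1$ proves (1). In particular, $\langle\Lambda f,f\rangle_\partial=\inf_{v\in E_f}\|\nabla v\|^2$. This proves (2), since $T$ has the same lower bound as $\Lambda$. ∎

**Proof of Theorem A.** A manifold of bounded geometry [8] is complete, has a normal collar $\partial M\times[0,r)$, and has bounded curvature and second fundamental form. Let $t$ be the collar coordinate. Along normal geodesics, $S=\nabla\partial_t$ solves the Riccati equation
$$S'+S^2+R(\cdot,\partial_t)\partial_t=0$$
with uniformly bounded initial values. So $S$ is bounded on $\partial M\times[0,t_0]$ for some $t_0\in(0,r)$. Take a smooth $\eta$ supported in $[0,t_0)$ with $\eta(0)=1$. Then $N=-\eta(t)\partial_t$ satisfies (H2), and Proposition 1 applies. ∎

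## 3. One setting for coverings and bundles

Let $G$ be a second countable Lie group, possibly discrete, acting smoothly, properly and isometrically on a manifold $P$ with compact quotient. Let $\Gamma\subset G$ be a discrete subgroup acting freely, and put
$$M=\Gamma\backslash P,\qquad X=\Gamma\backslash G .$$
We have two cases in mind.

- *Coverings.* $P$ is the universal cover of $M_0$, $G=\pi_1(M_0)$ and $\Gamma=\pi_1(M)$. Integrals over $G$ and $X$ are sums.
- *Bundles.* $\Gamma$ is trivial, $P=M$ and $X=G$.

Left Haar measure $dg$ induces a measure $dx$ on $X$, with $L^2$ norm $\|\cdot\|_X$. The right translation $R_g\xi(x)=\xi(xg)$ multiplies this norm by a constant $m(g)$. The function $m$ is continuous, and $m\equiv1$ exactly when $G$ is unimodular.

For $x=\Gamma g\in X$ and $z\in P$, write $xz=\Gamma gz\in M$. The map $z\mapsto xz$ is a local isometry, and $(xh)z=x(hz)$ for $h\in G$. Smooth $G$-invariant functions and vector fields on $P$ descend to $M$. They are bounded, together with their derivatives, because $G\backslash P$ is compact.

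Let $\Sigma$ be the set of $\lambda\in\mathbb R$ for which some $G$-invariant $u\in C^\infty(P)$ satisfies
$$\Delta u=0,\qquad\partial_\nu u=\lambda u,\qquad u|_{\partial P}\not\equiv0 .$$

**Theorem 2.** *The manifold $M$ satisfies (H1)–(H3), and the following are equivalent.*

- **(I)** *There are $\xi_n\in C_c(X)$ with $\|\xi_n\|_X=1$ and $\|R_g\xi_n-\xi_n\|_X\to0$ for every $g\in G$.*
- **(II)** $\Sigma\subset\sigma(M)$.
- **(III)** $\sigma_0(M)=0$.

*Moreover, for each $\lambda\in\Sigma$ there is a constant $C_\lambda$, independent of $\Gamma$, such that*
$$\min\{1,\operatorname{dist}(\lambda,\sigma(M))\}\le C_\lambda\sqrt{\sigma_0(M)}.\tag{3}$$

From now on, constants are independent of $\Gamma$ and of the test functions $\chi,\xi,\varphi$. The letter $\mu$ denotes either the volume measure or the area measure of the boundary, on $P$ or on $M$.

### Unfolding

For a Borel function $b\ge0$ on $P$, the function $\bar b(z)=\int_Gb(g^{-1}z)\,dg$ is $G$-invariant. For Borel $F\ge0$ on $M$,
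$$\int_X\int_PF(xz)\,b(z)\,d\mu(z)\,dx=\int_MF\,\bar b\,d\mu .$$
Indeed, both sides are the integral of $F(\Gamma y)\,b(g^{-1}y)$ over the quotient of $G\times P$ by the diagonal action of $\Gamma$. Restricting $g$ to a fundamental domain and substituting $y=gz$ gives the left side. Restricting $y$ to a fundamental domain gives the right side.

Choose $b\in C_c^\infty(P)$, non-negative and positive somewhere on each $G$-orbit. By properness, $\bar b$ is smooth and positive. Then $c=b/\bar b\in C_c^\infty(P)$ satisfies $\bar c=1$, so
$$\int_X\int_PF(xz)\,c(z)\,d\mu(z)\,dx=\int_MF\,d\mu .\tag{4}$$
For compact $K\subset P$, the function $\overline{1_K}$ is bounded by the measure of the compact set $Q_K=\{g:gK\cap K\ne\emptyset\}$. Hence
$$\int_X\int_KF(xz)\,d\mu(z)\,dx\le C_K\int_MF\,d\mu .\tag{5}$$

### The Poincaré inequality

**Lemma 3.** *Let $D\subset\partial P$ be compact with positive area. For $\chi\in C_c^\infty(M)$, let $\xi(x)$ be the mean of $\chi(xz)$ over $z\in D$. Then $\xi\in C_c(X)$, and*
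$$\|R_g\xi-\xi\|_X\le C_g\|\nabla\chi\|\quad\text{for all }g\in G,\tag{6}$$
$$\|\chi\|+\|\chi\|_\partial\le C\big(\|\xi\|_X+\|\nabla\chi\|\big).\tag{7}$$
*If $u\in C^\infty(P)$ is $G$-invariant and $u|_{\partial P}\not\equiv0$, then*
$$\|\chi\|+\|\chi\|_\partial\le C_u\big(\|u\chi\|_\partial+\|\nabla\chi\|\big).\tag{8}$$

*Proof.* The function $\xi$ is continuous, and its support is compact by properness.

Let $K\subset P$ be compact. Cover $K\cup D$ by finitely many coordinate balls and half-balls $U_i$, each relatively compact in its chart, with connected union $U$. For $v\in C^\infty(P)$, put $e=\int_U|\nabla v|^2$ and let $v_i$ be the volume mean of $v$ on $U_i$. The Poincaré and trace inequalities give $\int_{U_i}|v-v_i|^2d\mu\le Ce$ for both measures $\mu$.

Integrating over overlaps and using connectedness, we get $|v_i-v_1|^2\le Ce$ for all $i$. So $\int_U|v-v_1|^2d\mu\le Ce$. In particular, the mean $v_D$ of $v$ over $D$ satisfies $|v_D-v_1|^2\le Ce$. Therefore
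$$\int_K|v-v_D|^2d\mu\le C\int_U|\nabla v|^2 .$$
Apply this to $v(z)=\chi(xz)$, integrate over $X$, and use (5) for $\overline U$:
$$\int_X\int_K|\chi(xz)-\xi(x)|^2\,d\mu(z)\,dx\le C_K\|\nabla\chi\|^2.\tag{9}$$

Since $\xi(xg)$ is the mean of $\chi(xz)$ over $z\in gD$, inequality (6) follows from (9) with $K=gD$ and Cauchy–Schwarz.

Inequality (7) follows from (4), from (9) with $K=\operatorname{supp}c$, and from the triangle inequality in $L^2(c\,d\mu\,dx)$.

For (8), choose $D$ so that $u$ has no zero on it. As $u(xz)=u(z)$, we have $\xi(x)^2\le C\int_D(u\chi)^2(xz)\,dz$. By (5), $\|\xi\|_X\le C\|u\chi\|_\partial$. Now apply (7). ∎

## 4. Proof of Theorem 2

**(H1)–(H3).** By cocompactness, all balls of some fixed radius in $P$ are relatively compact. The same then holds in $M$, which gives (H1). If $N_0$ is any smooth extension of $\nu$ over $P$, then $N=\int_Gg_*(cN_0)\,dg$ is a $G$-invariant one. This gives (H2). Inequality (8) with $u=1$ gives (H3). So Proposition 1 applies to $M$.

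**(III) ⇒ (I).** By (2), there are $\chi_n\in C_c^\infty(M)$ with $\|\chi_n\|_\partial=1$ and $\|\nabla\chi_n\|\to0$. Let $\xi_n$ be their means over a fixed $D$, as in Lemma 3. By (7), $\liminf\|\xi_n\|_X>0$. By (6), the normalised $\xi_n$ satisfy (I).

**(I) ⇒ (III).** For $\xi\in C_c(X)$ with $\|\xi\|_X=1$, define $\chi\in C_c^\infty(M)$ by
$$\chi(\Gamma z)=\int_G\xi(\Gamma g)\,c(g^{-1}z)\,dg .$$
Left invariance of $dg$ shows that $\chi$ is well defined and, since $\bar c=1$, that
$$\chi(xz)-\xi(x)=\int_G\big(\xi(xg)-\xi(x)\big)\,c(g^{-1}z)\,dg .$$
For $z\in K=\operatorname{supp}c$, only $g\in Q_K$ contribute to this integral and to its gradient in $z$. By Cauchy–Schwarz,
$$|\chi(xz)-\xi(x)|^2+|\nabla\chi|^2(xz)\le C\int_{Q_K}|\xi(xg)-\xi(x)|^2\,dg .$$
Put $\varepsilon^2=\int_{Q_K}\|R_g\xi-\xi\|_X^2\,dg$. Integrating against $c\,d\mu\,dx$ and using (4), we obtain
$$\|\nabla\chi\|\le C\varepsilon,\qquad\|\chi\|_\partial\ge\Big(\int_{\partial P}c\Big)^{1/2}-C\varepsilon .$$
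Here $\int_{\partial P}c>0$, since $c$ is positive somewhere on each orbit. For $\xi=\xi_n$ as in (I), the integrand defining $\varepsilon^2$ is at most $(1+m(g))^2$, so $\varepsilon\to0$ by dominated convergence. By (2), $\sigma_0(M)=0$.

**(II) ⇒ (III).** We have $T\ge0$, and $u=1$ shows that $0\in\Sigma$.

**(III) ⇒ (II).** Since $\sigma(M)$ is closed, it suffices to prove (3). Let $\lambda\in\Sigma$, with eigenfunction $u$. Let $\delta$ be the left side of (3), which we may assume is positive. Take any $\chi\in C_c^\infty(M)$ and put $f=(u\chi)|_{\partial M}$.

Let $\varphi\in C_c^\infty(\partial M)$ and $w=\mathcal H\varphi$. The vector field $u\nabla w-w\nabla u$ is divergence-free. By the symmetry of $\Lambda$ and the divergence theorem,
$$\langle(T-\lambda)f,\varphi\rangle_\partial=\int_{\partial M}\chi\,(u\,\partial_\nu w-w\,\partial_\nu u)=\int_M\langle\nabla\chi,\,u\nabla w-w\nabla u\rangle .$$
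Since $w$ is an $H^1$-limit of compactly supported extensions of $\varphi$, inequality (8) for the constant function $1$ gives $\|w\|\le C(\|\varphi\|_\partial+\|\nabla w\|)$. Also $\|\nabla w\|^2=\langle T\varphi,\varphi\rangle_\partial$ by (1), and $u$ and $\nabla u$ are bounded. Hence
$$|\langle(T-\lambda)f,\varphi\rangle_\partial|\le C\|\nabla\chi\|\,\|\varphi\|_T,\qquad\|\varphi\|_T^2:=\langle T\varphi,\varphi\rangle_\partial+\|\varphi\|_\partial^2.\tag{10}$$

By the construction of the Friedrichs extension [7], $C_c^\infty(\partial M)$ is $\|\cdot\|_T$-dense in the domain of $T$. So (10) also holds for $\varphi=(T-\lambda)^{-1}f$. For this $\varphi$, the left side is $\|f\|_\partial^2$. Moreover $\|\varphi\|_\partial\le\delta^{-1}\|f\|_\partial$, so
$$\|\varphi\|_T^2=\langle f,\varphi\rangle_\partial+(\lambda+1)\|\varphi\|_\partial^2\le C\delta^{-2}\|f\|_\partial^2 .$$
Thus $\|u\chi\|_\partial=\|f\|_\partial\le C\delta^{-1}\|\nabla\chi\|$. By (8),
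$$\|\chi\|_\partial\le C\delta^{-1}\|\nabla\chi\|\qquad\text{for all }\chi\in C_c^\infty(M).$$
By (2), this is (3). ∎

## 5. Proof of Theorems B and C

It remains to identify $\Sigma$ and condition (I). We use two classical facts.

- **Følner's criterion** [12]. If a countable group acts on the right on a set $X$, and $\ell^\infty(X)$ has an invariant mean, then there are non-empty finite sets $F_n\subset X$ with $|F_ng\,\triangle\,F_n|/|F_n|\to0$ for every $g$.
- **The Hulanicki–Reiter criterion** [2, Appendix G.3]. If a second countable locally compact group $G$ is amenable, then there are unit vectors $\zeta_n\in L^2(G)$ with $\|\zeta_n(g^{-1}\cdot)-\zeta_n\|_{L^2}\to0$ for every $g$. By density, we may take $\zeta_n\in C_c(G)$.

In the other direction, **(I) implies that $G$ is unimodular and that $L^\infty(X)$ has a right-invariant mean.** Indeed, $m(g)=\|R_g\xi_n\|_X\to1$, so $m\equiv1$. Then
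$$\|R_g(\xi_n^2)-\xi_n^2\|_{L^1}\le2\|R_g\xi_n-\xi_n\|_X\to0 ,$$
so any weak-$*$ cluster point of the means $F\mapsto\int_XF\xi_n^2\,dx$ is invariant.

**Proof of Theorem B.** Take the covering case of Section 3. Then $X$ is a fibre, and right translation is the monodromy action. The $G$-invariant functions on $P$ are the lifts of functions on $M_0$, so $\Sigma=\sigma(M_0)$. If the covering is amenable, the functions $\xi_n=|F_n|^{-1/2}1_{F_n}$ satisfy (I). Conversely, (I) implies amenability, as just shown. Theorem 2 now gives Theorem B. ∎

**Proof of Theorem C.** Take the bundle case of Section 3. The $G$-invariant functions are the lifts $f\circ p$. They satisfy $\Delta(f\circ p)=(Lf)\circ p$ and, since $\nu$ is horizontal, $\partial_\nu(f\circ p)=(\partial_\nu f)\circ p$. So $\Sigma=\sigma_L(M_0)$.

If $G$ is unimodular and amenable, then inversion preserves Haar measure, and $\xi_n(x)=\zeta_n(x^{-1})$ satisfies (I). Conversely, (I) gives unimodularity and a right-invariant mean on $L^\infty(G)$, which inversion turns into a left-invariant mean. Theorem 2 now gives Theorem C. ∎
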